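# Sharp distortion thresholds for prioritized dimension in ℓ∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** An embedding of an ordered metric space into $\ell_\infty$ has prioritized dimension $\beta$ if the $j$-th point uses only the first $\beta(j)$ coordinates. Filtser, Gottlieb and Krauthgamer showed that no function $\beta$ works for all metrics at distortion below $3/2$, and asked whether constant distortion is possible even for subsets of $\ell_p$. We prove that some $\beta$ works for all metrics if and only if the distortion $D$ exceeds $2$. The optimal $\beta$ is $\Theta_D(j)$ for $2<D<5$ and is sublinear for $D>5$. For Euclidean sets the existence threshold is $\sqrt2$. We also obtain prioritized distortion $O(\log j)$ together with prioritized dimension $O(\log j)$.

## 1. Introduction

Let $(X,d)$ be a finite metric space with an ordering $x_1,\dots,x_n$. A map $f:X\to\ell_\infty$ has *prioritized dimension* $\beta$ if every $f(x_j)$ vanishes outside the first $\beta(j)$ coordinates. Call a nondecreasing function $\beta:\mathbb N\to\mathbb N=\{1,2,\dots\}$ **$D$-admissible** if every finite ordered metric space has such a map with
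$$d(x,y)/D\le\|f(x)-f(y)\|_\infty\le d(x,y)\qquad(x,y\in X).\tag{1}$$
In particular, $\beta$ may not depend on $n$. We say *$D$-admissible for $\ell_p$* when $X$ ranges only over finite subsets of $\ell_p$. Logarithms are binary, and in asymptotic bounds $\log j$ means $\max\{1,\log j\}$.

### Previous results

Filtser, Gottlieb and Krauthgamer [FGK] proved that no function is $D$-admissible for $D<3/2$. For $\ell_p$ at distortion $1+\varepsilon$, they proved the lower bound $j^{\Omega(1/\varepsilon)}$.

To my knowledge, no admissible function was known for any constant $D$. In the known constructions, the distortion of pairs containing $x_j$ grows with $j$:

| Source | Prioritized distortion | Prioritized dimension |
|---|---|---|
| Elkin, Filtser, Neiman [EFN] | $O(\log^{4+\varepsilon}j)$ | $O(\log^4 j)$ |
| [FGK] | $O(\log j)$ | $O(j)$ |
| [FGK] | $O(\log\log j)$ | $O(j^2)$ |
| Elkin, Neiman [EN] | $O(k\log\log j)$ | $O(kj^{1/k}\log n)$ |

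Open question 3 of [FGK] asks whether $\ell_p$ has an admissible function at distortion $1+\varepsilon$, or at constant distortion. Their open question 4 asks what is possible for non-contractive prioritized distortion. Elkin and Neiman suggested that distortion $2k-1$ with prioritized dimension $O(kj^{1/k}\log j)$ might be possible, matching Matoušek's non-prioritized theorem [Mat].

A related literature concerns embeddings into $c_0$. By a diagonal argument, a $D$-admissible function gives a distortion-$D$ embedding of every separable metric space into $c_0$. Aharoni's lower bound for such embeddings [Aha] therefore already rules out $D<2$. Kalton and Lancien [KL] proved that every separable metric space embeds into $c_0$ with distortion $2$, but their theorem gives no bound on supports.

### New results

**Theorem 1 (general metrics).**

- **(a)** No function is $2$-admissible.
- **(b)** For $0<\varepsilon\le1$, some $\beta(j)=O(\varepsilon^{-1}\log(2/\varepsilon)\cdot j)$ is $(2+\varepsilon)$-admissible.
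- **(c)** For $D<5$, every $D$-admissible function satisfies $\beta(j)\ge j/8$.
- **(d)** For $D>5$, some $\beta(j)=O_D((j\log j)^{2/3})$ is $D$-admissible.
- **(e)** For integers $k\ge2$ and $D>4k-2$, some $\beta(j)=O_{k,D}(j^{1/k}\log j)$ is $D$-admissible.
- **(f)** Let $k\ge1$ be an integer and $D<2k+2$. If some $j$-vertex graph of girth at least $2k+2$ has $M$ edges, then every $D$-admissible function satisfies $\beta(j)=\Omega_{k,D}(M/j)$.

Thus $2$ is the exact threshold for existence, and it is not attained, in contrast to $c_0$. The threshold between linear and sublinear growth is $5$.

By (e), (f) and the standard probabilistic graphs of large girth, the optimal exponent of $j$ is $\Theta(1/D)$. The bound suggested in [EN] fails for $k=2,3$ by (c). It fails for every $k\ge2$ under Erdős's girth conjecture, by (f) with $k-1$ in place of $k$.

**Theorem 2 ($\ell_p$ spaces).**

- **(a)** For $1\le p\le\infty$ and $D<\max\{\sqrt2,2^{1/p}\}$, no function is $D$-admissible for $\ell_p$.
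- **(b)** For $D>\sqrt2$, some $\beta(j)=O_D(j^2)$ is $D$-admissible for $\ell_2$.

Part (a) is a finite version of an argument in [KL], included to show that (b) is sharp. Together with Theorem 1(b), it answers open question 3 of [FGK].

**Theorem 3 (logarithmic bounds).** Every finite ordered metric space has maps $f,f':X\to\ell_\infty$, both of prioritized dimension $O(\log j)$, such that for all $j$ and all $y\in X$,
$$d(x_j,y)\le\|f(x_j)-f(y)\|_\infty\le O(\log j)\,d(x_j,y),$$
$$\frac{d(x_j,y)}{O(\log j)}\le\|f'(x_j)-f'(y)\|_\infty\le d(x_j,y).$$

This reduces the dimension in [FGK] from $O(j)$ to $O(\log j)$ and answers their open question 4. It matches both the prioritized distance labels of [EFN] and the non-prioritized embedding of Abraham, Bartal and Neiman [ABN].

I do not determine the exact exponent of $j$ for $D\ge5$, or the Euclidean endpoint $D=\sqrt2$.

**Conventions.** Balls $B(z,r)$ are closed. The *gap* of a real function $g$ on a pair $x,y$ is $|g(x)-g(y)|$. We use McShane's theorem that a real Lipschitz function extends from any subset with the same Lipschitz constant. We also use repeatedly that a $1$-Lipschitz function vanishing on $T$ is bounded in absolute value by $d(\cdot,T)$.

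## 2. Forcing coordinates to vanish

The following lemma replaces one coordinate by a bounded number of coordinates that vanish on a prescribed set. The number does not depend on how many distance scales occur. In the application, $t$ is the value of the original coordinate and $h$ is the distance to the prescribed set.

**Lemma 4.** Let $C\ge1$ and $0<\varepsilon<1$. There is a family of $O(C\varepsilon^{-1}\log(2/\varepsilon))$ functions $\Phi:\mathbb R\times[0,\infty)\to\mathbb R$, each $1$-Lipschitz for the maximum norm and satisfying $\Phi(t,0)=0$, with the following property. If
$$r>0,\qquad r\le|t-t'|\le Cr,\qquad h+h'\ge r,$$
then some member satisfies $|\Phi(t,h)-\Phi(t',h')|\ge(1-\varepsilon)r$.

*Proof.* Let $K=2^L$ be the least power of two with $K\ge80/\varepsilon$, and let $B=\lceil CK\rceil+1$. The function
$$W(t)=\operatorname{dist}(t+B,4B\mathbb Z)-B$$
is $1$-Lipschitz, has period $4B$, and equals $t$ on $[-B,B]$.

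For $b\ge0$ write $[a]_b=\max\{-b,\min\{a,b\}\}$. This is nondecreasing in $a$ and $1$-Lipschitz in $(a,b)$ for the maximum norm. For $e\in\mathbb Z$ put
$$\tau_e(h)=\max\{0,\min\{h-2^e,\,2^{e+L}-h\}\}.$$
The family consists of the function $(t,h)\mapsto h$ and, for integers $0\le l<L$ and $0\le\theta<4B$, the functions
$$\Phi_{l,\theta}(t,h)=\sum_{e\equiv l\ (\mathrm{mod}\ L)}\big[\,2^eW(2^{-e}t-\theta)\,\big]_{\tau_e(h)}.$$

*Lipschitz bound.* For each $h$, at most one index $e\equiv l$ has $\tau_e(h)>0$. Hence $|\Phi_{l,\theta}(t,h)|\le h$. Each summand is $1$-Lipschitz, so it remains to consider two points with $\tau_e(h)>0$ and $\tau_{e'}(h')>0$, where $e'\ge e+L$. Their values differ by at most
$$\tau_e(h)+\tau_{e'}(h')\le(2^{e+L}-h)+(h'-2^{e'})\le h'-h.$$

*Separation.* Assume $t'\ge t+r$. We may also assume $|h-h'|<r$, since otherwise the function $h$ works. Let $H=\max\{h,h'\}\ge r/2$. Choose $\sigma=2^e$ with $K\sigma/4<H\le K\sigma/2$, and let $l\equiv e\pmod L$.

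We will choose $c\in\sigma\mathbb Z$ within $\sigma/2$ of the interval $[t,t']$, and use $\Phi=\Phi_{l,\theta}$ with $\theta\equiv c/\sigma\pmod{4B}$. For any such $c$,
$$|t-c|,\ |t'-c|\le Cr+\sigma\le B\sigma .$$
Therefore $\Phi(t,h)=[t-c]_{h-\sigma}$ if $h\ge\sigma$, and $|\Phi(t,h)|<\sigma$ otherwise. In both cases
$$|\Phi(t,h)-[t-c]_h|\le2\sigma.\tag{2}$$
The same statements hold for $(t',h')$.

Suppose $H\le4r$, so that $\sigma<16r/K$. Put $a=\min\{h,r\}$, and note that $0\le r-a\le h'$. Choose $c$ within $\sigma/2$ of $t+a$. Then
$$[t-c]_h\le-a+\sigma/2,\qquad [t'-c]_{h'}\ge r-a-\sigma/2.$$
By (2), the gap is at least $r-5\sigma\ge(1-\varepsilon)r$.

Suppose $H>4r$. Since also $H>4\sigma$, both $h-\sigma$ and $h'-\sigma$ are at least $3H/4-\sigma\ge r+\sigma$. Choose $c$ within $\sigma/2$ of $t$. Then $\Phi(t,h)=t-c$ and $\Phi(t',h')\ge t-c+r$. ∎

Let $T\subseteq X$, and call its points *terminals*. A family of $1$-Lipschitz functions $X\to\mathbb R$ is **$D$-good for $T$** if, for every pair $x\ne y$ with
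$$d(x,T)+d(y,T)\le r:=d(x,y)/D,\tag{3}$$
some member has gap at least $r$ on $x,y$.

**Proposition 5.** Let $D>1$ and $0<\varepsilon<1$. Suppose every $T\subseteq X$ with $|T|\ge2$ has a $D$-good family of size at most $N(|T|)$, where $N$ is nondecreasing. Then $X$ embeds with distortion $D/(1-\varepsilon)$ and prioritized dimension
$$O\big(D\varepsilon^{-1}\log(2/\varepsilon)\big)\sum_{i=1}^{\lceil\log j\rceil}N(2^i).$$

*Proof.* Let $T_i$ consist of the first $\min\{2^i,n\}$ points. For $1\le i\le\lceil\log n\rceil$, block $i$ consists of the coordinates
$$z\mapsto\Phi\big(g(z),d(z,T_{i-1})\big).$$
Here $g$ ranges over a good family for $T_i$, and $\Phi$ over the family of Lemma 4 with $C=D$. These coordinates are $1$-Lipschitz and vanish on $T_{i-1}$. Listing the blocks in order gives the dimension bound.

Given $x\ne y$, let $r=d(x,y)/D$, and let $i$ be least with $d(x,T_i)+d(y,T_i)\le r$. Such an $i$ exists because the last $T_i$ is $X$. Also $i\ge1$, because $T_0$ is a single point and $D>1$.

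Some $g$ in the good family for $T_i$ has gap in $[r,Dr]$, and $d(x,T_{i-1})+d(y,T_{i-1})>r$. Lemma 4 gives a coordinate with gap at least $(1-\varepsilon)r$. ∎

This rule for assigning pairs to blocks follows [KL]. Lemma 4 provides the exact vanishing and the uniform bound on block sizes.

## 3. Upper bounds at constant distortion

By Proposition 5, it suffices to construct small good families. Let $m=|T|\ge2$. For a pair satisfying (3), let $u,v$ be terminals nearest to $x,y$ respectively. After exchanging $x$ and $y$ if necessary,
$$d(x,u)+d(y,v)\le r,\qquad d(x,u)\le r/2.$$
We also use that, for every $z\in X$,
$$|d(x,z)-d(y,z)|\ge d(x,y)-2\min\{d(x,z),d(y,z)\}.\tag{4}$$

### Proof of Theorem 1(b)

The $m$ functions $d(\cdot,w)$, $w\in T$, form a $2$-good family. Indeed, by (4), the function $d(\cdot,u)$ has gap at least $2r-r=r$. ∎

### Proof of Theorem 2(b)

Take the linear functionals $\langle\,\cdot\,,(w-w')/\|w-w'\|_2\rangle$ for distinct $w,w'\in T$. There are fewer than $m^2$ of them, and we claim that they are $\sqrt2$-good.

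We have $\|x-y\|_2=\sqrt2\,r$ and $\|(x-y)-(u-v)\|_2\le r$. So $u\ne v$, and the component of $x-y$ orthogonal to $u-v$ has norm at most $r$. Its component along $u-v$ therefore has norm at least $\sqrt{2r^2-r^2}=r$. ∎

### Proof of Theorem 1(e)

We construct a $(4k-2)$-good family of size $O(kq\log m)$, where $q=m^{1/k}$, by adapting Matoušek's ball-growing argument [Mat].

A *terminal ball* is a set $T\cap B(w,\rho)$ with $w\in T$. There are at most $m^2$ of them. We choose two objects.

1. A set $Z\subseteq T$ of size $O(q\log m)$ that meets every terminal ball of size at least $m/q$. A random sample works, by a union bound.
2. For each $0\le i\le k-2$, a family $\mathcal A_i$ of $O(q\log m)$ nonempty subsets of $T$. We require that whenever $B,B'$ are disjoint terminal balls with $|B|\ge q^i$ and $|B'|\le q^{i+1}$, some member meets $B$ and misses $B'$.

To obtain $\mathcal A_i$, sample each terminal independently with probability $1/(2q^{i+1})$. The sample misses $B'$ with probability at least $1/2$. Independently, it meets $B$ with probability at least $1-e^{-1/(2q)}\ge1/(4q)$. A union bound over at most $m^4$ pairs shows that $O(q\log m)$ samples suffice.

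The family consists of $d(\cdot,z)$ for $z\in Z$ and $d(\cdot,A)$ for $A\in\bigcup_i\mathcal A_i$.

Consider a pair satisfying (3) with $d(x,y)=(4k-2)r$. Let $c_0,\dots,c_{k-1}$ alternate between $u$ and $v$, ending with $c_{k-1}=u$. Put $B_i=T\cap B(c_i,2ir)$.

If $|B_{k-1}|\ge q^{k-1}=m/q$, then some $z\in Z$ has $d(x,z)\le r/2+2(k-1)r$. By (4), the function $d(\cdot,z)$ has gap at least $r$.

Otherwise, since $|B_0|=1$, some $i\le k-2$ has $|B_i|\ge q^i$ and $|B_{i+1}|<q^{i+1}$. These two balls are disjoint, because their radii sum to at most $(4k-6)r$ while $d(u,v)\ge(4k-3)r$. Some $A\in\mathcal A_i$ meets $B_i$ and misses $B_{i+1}$. Then $d(\cdot,A)$ has gap at least $2r$ on $u,v$, and hence at least $r$ on $x,y$. ∎

### Proof of Theorem 1(d)

We use standard cover-free families. On a ground set of size at most $m$, for each integer $s\ge1$, there are $O(s^2\log m)$ subsets with the following property: for every element $w$ and every set $Q$ of at most $s$ other elements, some subset contains $w$ and misses $Q$.

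To see this, sample elements with probability $1/(s+1)$. Each of the at most $m^{s+1}$ requirements is met with probability at least $1/(e(s+1))$. Repeat and apply a union bound.

Fix $\lambda>1$ with $2+3\lambda<D$. We construct a $(2+3\lambda)$-good family of size $O_\lambda((m\log m)^{2/3})$. Put $q=1+\lceil(m/\log^2m)^{1/3}\rceil$.

*Labels.* Process the integer powers $R$ of $\lambda$ in increasing order, starting below the minimum distance in $X$. While some ball $B(z,R)$ with $z\in X$ contains at least $q$ unlabeled terminals, add $z$ to a set $Z$ and give those terminals the label $\rho(w)=R$. Terminals that are never labeled get $\rho(w)=\infty$. Then:

- $|Z|\le m/q$;
- $d(w,Z)\le\rho(w)$ for every terminal $w$;
- for every power $R$ of $\lambda$, every ball of radius $R$ in $X$ contains fewer than $q$ terminals with label greater than $R$.

*The family.* Take a cover-free family $\mathcal A$ on $T$ with parameter $q$. Take another, $\mathcal J$, on the set of labels that occur, with parameter $s=1+\lceil\log_\lambda(3\lambda)\rceil$. Our functions are the distances to the points of $Z$ and to the nonempty sets
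$$A_J=\{w\in A:\rho(w)\in J\},\qquad A\in\mathcal A,\ J\in\mathcal J.$$
Their number is at most $m/q+O_\lambda(q^2\log^2m)=O_\lambda((m\log m)^{2/3})$.

*Separation.* Consider a pair satisfying (3) with $d(x,y)=(2+3\lambda)r$. Let $R$ be the power of $\lambda$ in $[3r/2,\,3\lambda r/2)$. If $x$ or $y$ is within $R+r/2$ of $Z$, then (4) gives a gap of at least $r$.

Otherwise $\rho(u)>R$, and every terminal in $B(y,R)$ has label greater than $r/2$. Also $u\notin B(y,R)$, since $d(u,y)\ge d(x,y)-r/2>R$.

Choose $A\in\mathcal A$ that contains $u$ and misses the fewer than $q$ terminals of $B(y,R)$ with label greater than $R$. Choose $J\in\mathcal J$ that contains $\rho(u)$ and misses the at most $s$ labels in $(r/2,R]$. Then $A_J$ contains $u$ and misses $B(y,R)$, so
$$d(y,A_J)-d(x,A_J)\ge R-r/2\ge r.\qquad∎$$

## 4. Lower bounds

A *signed coordinate* of $f$ is one of the functions $\pm f_i$, and its *index* is $i$.

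### Proof of Theorem 1(a)

Suppose $\beta$ is $2$-admissible. Define successively
$$\begin{aligned}
N_0&=\beta(2),& n_0&=7N_0,\\
N_1&=\beta(2+2n_0),& n_1&=7N_1,\\
N_2&=\beta(2+2n_0+2n_0n_1),& n_2&=7N_2.
\end{aligned}$$
Let $P=[n_0]\times[n_1]\times[n_2]$. For $p=(p_0,p_1,p_2)\in P$, put $\gamma_p=100^{-\iota(p_1,p_2)}$, where $\iota$ is an injection into the positive integers. Let $p|l$ denote the prefix of $p$ of length $l$. We use the following constants.

| $l$ | $a_l$ | $b_l$ | $e_l$ |
|---|---|---|---|
| 0 | −4 | 10 | −11 |
| 1 | −8 | 10 | −8 |
| 2 | −16 | 4 | −3 |

*The space.* Form a weighted graph with vertices $x_p,y_p$ for $p\in P$. For each prefix $\pi$ of length $l\in\{0,1,2\}$, add two *hubs* $u_\pi,v_\pi$ of level $l$. There are two kinds of edges.

- For each $p$ and $l$, join $x_p$ to $u_{p|l}$ with length $1+a_l\gamma_p$, and join $y_p$ to $v_{p|l}$ with length $1+b_l\gamma_p$.
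- If $p,p'$ differ exactly in position $l\in\{0,1,2\}$ and $\gamma_p\le\gamma_{p'}$, add a *cross edge* $x_py_{p'}$ of length $2+e_l\gamma_{p'}$.

Use the shortest-path metric. In the ordering, the hubs come first, by increasing level.

For a cross edge $x_py_{p'}$, write $\mu=\gamma_p$ and $\gamma=\gamma_{p'}$. If $l=0$, then $\mu=\gamma$ and $x_{p'}y_p$ is also an edge. If $l\ge1$, then $\mu\le\gamma/100$.

**Claim 1.** For every $p$, we have $d(x_p,y_p)\ge4-20\gamma_p$.

Hub edges have length at least $0.84$, and cross edges have length at least $1.89$. A path from $x_p$ to $y_p$ has an odd number of cross edges and an even number of hub edges, and $x_py_p$ is not an edge. So such a path of length below $4$ has exactly one cross edge and two hub edges.

It therefore arises from a cross edge $x_py_{p'}$ and a hub of some level $h\le l$, in one of two ways.

The path $x_p,\,y_{p'},\,v_{p|h},\,y_p$ has length
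$$4+(e_l+b_h)\gamma+b_h\mu\ge4.$$
The path $x_{p'},\,u_{p|h},\,x_p,\,y_{p'}$ has length
$$4+(e_l+a_h)\gamma+a_h\mu.$$
For $l=0,1,2$ this is at least $4-19\gamma$, $4-16.08\gamma$ and $4-19.16\gamma$ respectively. This proves Claim 1.

Let $f$ satisfy (1) with $D=2$ and prioritized dimension $\beta$. For each $p$, choose a signed coordinate $g_p$ with
$$g_p(x_p)-g_p(y_p)\ge2-10\gamma_p.\tag{5}$$
A coordinate of index above $N_2$ vanishes on the level-2 hubs, so its gap on this pair is at most $2-12\gamma_p$. Hence $g_p$ has index at most $N_2$.

Define the *type* of $p$ as the least $l$ for which this index is at most $N_l$. If $p$ has type $l\ge1$, then $g_p$ vanishes on all hubs of level $l-1$.

**Claim 2.** If $p,p'$ both have type $l$ and differ exactly in position $l$, then $g_p\ne g_{p'}$.

Suppose both equal $g$, and assume $\mu=\gamma_p\le\gamma_{p'}=\gamma$.

If $l=0$, add the two inequalities (5) and use the two cross edges. This gives $4-20\gamma\le4-22\gamma$, which is false.

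If $l\ge1$, vanishing on the hubs of level $l-1$ gives $g(y_p)\ge-1-10\mu$ and $g(x_{p'})\le1+a_{l-1}\gamma$. By (5),
$$g(x_p)\ge1-20\mu,\qquad g(y_{p'})\le-1+(10+a_{l-1})\gamma.$$
So $g(x_p)-g(y_{p'})$ is at least $2-6.2\gamma$ for $l=1$, and at least $2-2.2\gamma$ for $l=2$. The cross edge $x_py_{p'}$ has length $2-8\gamma$ and $2-3\gamma$ respectively. This contradicts the Lipschitz bound and proves Claim 2.

On each line of $P$ in direction $l$, at most $2N_l$ of the $7N_l$ triples therefore have type $l$. The three types together cover at most $6/7$ of $P$, a contradiction. ∎

### Proof of Theorem 1(c)

We use a graph of large chromatic number with a labeling in which no walk of length $1$ or $3$ joins equal labels. Such graphs were studied by Gyárfás, Jensen and Stiebitz [GJS]. A finite Borsuk graph suffices here.

Let $\Sigma$ be the unit sphere of $\ell_\infty^m$. Choose a finite $V\subseteq\Sigma$ such that every point of $\Sigma$ is within $1/4$ of $V$. Define a graph $G$ on $V$ by joining $\xi,\zeta$ when $\|\xi+\zeta\|_\infty\le1/2$.

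We have $\chi(G)\ge m+1$. Indeed, given a coloring with $m$ colors, the closed $1/4$-neighborhoods of the color classes cover $\Sigma$. By the Lyusternik–Shnirelman theorem, in any cover of $S^{m-1}$ by $m$ closed sets, one set contains an antipodal pair. The corresponding color class contains an edge.

Label each $\xi\in V$ by a facet of the cube that contains it. There are $2m$ labels, and equally labeled points satisfy $\|\xi+\zeta\|_\infty=2$. The ends of a walk of length $1$ or $3$ satisfy $\|\xi+\zeta\|_\infty\le3/2$, so they have different labels.

*The space.* Take two copies $\xi^+,\xi^-$ of each vertex, and two hubs $\kappa^+,\kappa^-$ for each label $\kappa$. Join each copy to the hub with the same label and sign by an edge of length $1/2$. Whenever $\xi,\zeta$ are adjacent in $G$, add the unit edges $\xi^+\zeta^-$ and $\zeta^+\xi^-$. Let $d$ be the minimum of $5$ and the shortest-path distance. Put the $4m$ hubs first in the ordering.

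We claim that $d(\xi^+,\xi^-)=5$. A path between these points has an odd number of unit edges. Each visit to a hub costs $1$ and preserves the label. A path of length below $5$ is thus of one of two kinds.

- It has one unit edge. Then both ends of that edge carry the label of $\xi$.
- It has three unit edges and at most one hub visit. Reading it cyclically gives a walk of length $3$ in $G$ with equally labeled ends.

Both are impossible, which proves the claim.

Now let $f$ satisfy (1) with $D<5$. For each $\xi$, choose a signed coordinate $g_\xi$ with $g_\xi(\xi^+)-g_\xi(\xi^-)>1$. It cannot vanish on all the hubs, so its index is at most $\beta(4m)$.

If adjacent vertices $\xi,\zeta$ chose the same $g$, we would get
$$2<\big(g(\xi^+)-g(\zeta^-)\big)+\big(g(\zeta^+)-g(\xi^-)\big)\le2.$$
So $\xi\mapsto g_\xi$ is a proper coloring, and $2\beta(4m)\ge m+1$. For $j\ge4$, take $m=\lfloor j/4\rfloor$. For $j<4$ the bound is trivial. ∎

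### Proof of Theorem 1(f)

We combine Matoušek's counting argument [Mat] with a random high-girth blow-up, in the style of Erdős.

Let $(V,E)$ have $j$ vertices and girth at least $g=2k+2$. Fix $\eta>0$ with $g/D\ge1+3\eta$. Let $Q$ be the number of multiples of $\eta$ in $[-g-\eta,g+\eta]$. Put $N=\beta(j)$ and $\delta=Q^{-N}$.

For large $t$, there is a graph $H$ on disjoint sets $C_v$ ($v\in V$), each of size $t$, with these properties:

- edges run only between $C_u$ and $C_v$ with $uv\in E$;
- the girth of $H$ exceeds $g$;
- for $uv\in E$, any subsets of $C_u$ and $C_v$, each of size at least $\delta t$, are joined by an edge.

To construct $H$, include each permitted edge independently with probability $16/(\delta^2t)$. By Chernoff's bound, a given pair of subsets as above spans fewer than $8t$ edges with probability at most $e^{-2t}$. There are at most $j^24^t$ such pairs. The expected number of cycles of length at most $g$ is bounded independently of $t$. So for large $t$, some outcome has at least $8t$ edges for every such pair and fewer than $t$ short cycles. Delete one edge from each short cycle.

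For $F\subseteq E$, define a space $X_F$ on $V\cup\bigcup_vC_v$, with $V$ first in the ordering. Join each $v$ to every point of $C_v$ with length $1/2$. Include, with length $1$, the edges of $H$ that lie over $F$. Truncate the shortest-path distance at $g$.

Let $xy$ be an edge of $H$ over $uv\notin F$. Every path from $x$ to $y$ projects to a walk from $u$ to $v$ in $F$, so it has at least $g-1$ unit edges. If it visits $V$, this adds at least $1$ to its length. If it does not, it has at least $g$ edges by the girth of $H$. Hence $d(x,y)=g$.

Embed $X_F$ by a map $f$ satisfying (1) with prioritized dimension $\beta$. Coordinates after the $N$-th vanish on $V$, so they have gap at most $1$ on such a pair $x,y$. One of the first $N$ coordinates therefore has gap at least $1+3\eta$.

Round the first $N$ coordinates of $f-f(x_1)$ to the nearest multiples of $\eta$. There are at most $Q^N$ possible rounded vectors. Let $\varphi(v)$ be one that is attained on at least $\delta t$ points of $C_v$.

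For $uv\in E$, some edge of $H$ joins the corresponding subsets of $C_u$ and $C_v$. Thus $\|\varphi(u)-\varphi(v)\|_\infty$ is at most $1+\eta$ if $uv\in F$, and at least $1+2\eta$ otherwise. So $\varphi$ determines $F$. This gives $2^{|E|}\le Q^{Nj}$, that is, $N\ge|E|/(j\log Q)$. ∎

### Proof of Theorem 2(a)

We follow the Borsuk–Ulam argument of [KL]. Let $p<\infty$, let $\beta$ be $D$-admissible for $\ell_p$, and put $N=\beta(2)$. Write $e_0,e_1,\dots$ for the standard basis. Let $V$ be a finite $\delta$-net of the unit sphere $\Sigma$ of $\operatorname{span}(e_1,\dots,e_{N+1})$. Embed
$$X=\{e_0,-e_0\}\cup\{\pm(e_0+\zeta):\zeta\in V\},$$
with $\pm e_0$ first in the ordering.

Extend the first $N$ coordinates to a $1$-Lipschitz map $g:\ell_p\to\ell_\infty^N$. Define $G(\xi)=g(e_0+\xi)-g(-e_0-\xi)$ on $\Sigma$. The Borsuk–Ulam theorem gives $\xi\in\Sigma$ with $G(\xi)=G(-\xi)$. Then
$$2G(\xi)=\big(g(e_0+\xi)-g(-e_0+\xi)\big)+\big(g(e_0-\xi)-g(-e_0-\xi)\big),$$
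so $\|G(\xi)\|_\infty\le2$. A nearest net point $\zeta$ has $\|G(\zeta)\|_\infty\le2+2\delta$.

All later coordinates vanish at $\pm e_0$, so they have gap at most $2$ on the pair $\pm(e_0+\zeta)$. This pair is at distance $2\cdot2^{1/p}$. Letting $\delta\to0$ gives $D\ge2^{1/p}$.

Finally, every finite Euclidean set embeds isometrically into $\ell_p$ for all $1\le p\le\infty$. So the case $p=2$ gives $D\ge\sqrt2$ for every $p$. ∎

## 5. Logarithmic distortion and dimension

We use the following result of Mendel and Naor [MN, Lemma 3.1]. For every finite metric space and every $\Delta>0$, there is a random partition $\mathcal P$ into clusters of diameter at most $\Delta$ such that, for all $w$ and all $0<t\le\Delta/8$,
$$\Pr[B(w,t)\subseteq\mathcal P(w)]\ge\left(\frac{|B(w,\Delta/8)|}{|B(w,\Delta)|}\right)^{16t/\Delta}.\tag{6}$$
Here $\mathcal P(w)$ is the cluster containing $w$.

The next lemma sums over scales using local growth rates, as in [KLMN, ABN]. Its additional feature is a prescribed pointwise bound $H$.

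**Lemma 6.** Let $T$ be a metric space with $|T|\le2^L$, where $L\ge1$. Let $H:T\to[0,\infty)$ be $L$-Lipschitz. There are $O(L)$ functions $F:T\to\mathbb R$, each $129L$-Lipschitz and satisfying $0\le F\le H$, with the following property. Every pair $u,v$ with $H(u),H(v)\ge d(u,v)$ has gap at least $d(u,v)/8$ under one of them.

*Proof.* Write $V(w,t)=|B(w,t)|$, with balls taken in $T$. For $s\in\mathbb Z$ put
$$\rho_s(w)=\log\frac{V(w,2^{s+3})}{V(w,2^{s-3})}.$$
Call $w$ *active* at scale $s$ if $\rho_s(w)\ge1$. Only finitely many scales have active points.

At each such scale, independently, draw a partition as in (6) with $\Delta=2^s$, and give each cluster an independent fair bit. An active point $w$ is *padded* if its cluster contains $B\big(w,2^s/(16\rho_s(w))\big)$. By (6), this has probability at least $1/2$.

Write $a_+=\max\{a,0\}$. Let $f_s(z)$ be the maximum of
$$\big(2^s-16\rho_s(w)\,d(z,w)\big)_+$$
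over all active padded points $w$ whose cluster has bit $1$. The empty maximum is $0$. Each of these functions is supported in the cluster of $w$. So, given the partition, $f_s(z)$ depends only on the bit of the cluster of $z$. Define
$$b_s(z)=\min\{2^s,(H(z)-2^s)_+\},\qquad F=\sum_s\min\{f_s,b_s\}.$$
The intervals $[2^s,2^{s+1})$ partition $(0,\infty)$, so $\sum_sb_s=H$. Hence $0\le F\le H$. Since each $b_s$ is a nondecreasing function of $H$, we also have
$$\sum_s|b_s(z)-b_s(z')|=|H(z)-H(z')|\le L\,d(z,z').$$

*Lipschitz bound.* Suppose $f_s(z)>f_s(z')$. The point $w$ attaining $f_s(z)$ satisfies $d(z,w)\le2^{s-4}$. Therefore
$$f_s(z)-f_s(z')\le16\rho_s(w)\,d(z,z')\le16\,d(z,z')\log\frac{V(z,2^{s+4})}{V(z,2^{s-4})}.$$
The logarithms on the right telescope, and their sum over all $s$ is $8\log|T|\le8L$. Thus
$$F(z)-F(z')\le\sum_s\big(f_s(z)-f_s(z')\big)_++\sum_s|b_s(z)-b_s(z')|\le129L\,d(z,z').$$

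*Separation.* Let $u\ne v$ be as in the statement. Choose $s$ with $2^{s+1}\le d(u,v)<2^{s+2}$. Then $b_s(u)=b_s(v)=2^s$, and $u,v$ lie in different clusters at scale $s$.

The balls of radius $2^{s-3}$ about $u$ and $v$ are disjoint. By symmetry, assume that the one about $u$ has no more points than the other. Both lie in $B(u,2^{s+3})$, so $u$ is active.

Condition on $u$ being padded at scale $s$, and on all randomness except the bit of its cluster at that scale. Flipping this bit changes $F(u)$ by $2^s$ and leaves $F(v)$ unchanged. So for at least one value of the bit, the gap is at least $2^{s-1}>d(u,v)/8$.

Each pair thus succeeds with probability at least $1/4$. By a union bound, $O(L)$ independent copies of $F$ handle all pairs. ∎

### Proof of Theorem 3

Let $\Lambda=2^{17}$ and $L_i=\Lambda^i$. Put $T_0=\{x_1\}$. For $i\ge1$, let $T_i$ consist of the first $\min\{n,2^{L_i}\}$ points, and stop once $T_i=X$. Let $i(j)$ be least with $x_j\in T_{i(j)}$. Then $L_{i(j)}=O(\log j)$. Define
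$$w_i(z)=L_i\,d(z,T_i)\quad(i\ge0),\qquad H_i(z)=\Lambda\min_{l<i}w_l(z)\quad(i\ge1).$$
Both functions are $L_i$-Lipschitz, and $H_i$ vanishes on $T_{i-1}$.

*The coordinates.* Block $0$ is the single coordinate $w_0$. For $i\ge1$, block $i$ consists of $\min\{w_i,H_i\}$ and the $O(L_i)$ functions given by Lemma 6 for $(T_i,L_i,H_i)$. Extend the latter to $X$ by McShane's theorem and truncate them to $[0,H_i]$. This preserves their values on $T_i$ and their Lipschitz bound.

Every coordinate in block $i$ is $129L_i$-Lipschitz, and for $i\ge1$ it lies between $0$ and $H_i$. Let $\Psi$ be the concatenation of the blocks. Then $\Psi(x_j)$ vanishes after block $i(j)$, so $\Psi$ has prioritized dimension
$$\sum_{i\le i(j)}O(L_i)=O(\log j).$$

*Upper bound.* On a pair $x_j,y$, the blocks $i\le i(j)$ have gap at most $129L_{i(j)}d(x_j,y)$. A coordinate in a later block is zero at $x_j$, and at $y$ it lies between $0$ and
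$$H_i(y)\le\Lambda L_{i(j)}\,d(x_j,y).$$
Hence $\|\Psi(x_j)-\Psi(y)\|_\infty\le O(\log j)\,d(x_j,y)$.

*Lower bound.* Consider a pair $\{x,y\}$ that contains $x_j$, and let $\Delta=d(x,y)>0$. Let $i$ be least with
$$\min\{w_i(x),w_i(y)\}\le4\Delta/\Lambda.$$
Then $i\le i(j)$. Assume $w_i(x)\le4\Delta/\Lambda$. We show that some coordinate of block $i$ has gap at least $4\Delta/\Lambda$.

If $i=0$, then by (4) the gap of $w_0$ is at least $\Delta-8\Delta/\Lambda$, which suffices.

If $i\ge1$, minimality of $i$ gives $H_i(x),H_i(y)>4\Delta$. When $w_i(y)\ge8\Delta/\Lambda$, the coordinate $\min\{w_i,H_i\}$ has the required gap.

In the remaining case there are $u,v\in T_i$ with $d(x,u),d(y,v)\le8\Delta/(\Lambda L_i)$. Then
$$\Delta/2\le d(u,v)\le2\Delta\le\min\{H_i(u),H_i(v)\}.$$
Lemma 6 gives a coordinate with gap at least $\Delta/16$ on $u,v$. Its gap on $x,y$ is at least
$$\frac\Delta{16}-2\cdot129L_i\cdot\frac{8\Delta}{\Lambda L_i}\ge\frac\Delta{32}\ge\frac{4\Delta}\Lambda.$$

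*Conclusion.* The map $f=(\Lambda/4)\Psi$ satisfies the first pair of inequalities in Theorem 3. To obtain $f'$, divide block $i$ of $\Psi$ by $129L_i$. The resulting map is $1$-Lipschitz. Since the separating block has $i\le i(j)$, it contracts each pair containing $x_j$ by a factor of at most $O(L_{i(j)})=O(\log j)$. ∎
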